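# Elliptic multizetas and the elliptic double shuffle relations: a short proof by lattice paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lochak, Matthes and Schneps proved that, modulo $2\pi i$, the algebra of elliptic multizetas splits into a geometric and an arithmetic part, and that its generating series satisfies the elliptic double shuffle relations. We give a short proof of both statements. The relations are read off from one entry of an explicit matrix representation of the three-strand torus braid Lie algebra. The same computation proves the conjectured inclusion $\mathfrak{grt}_{ell}\subset\mathfrak{ds}_{ell}$.

## 1. Statements

### 1.1. The series

Let $\mathfrak f$ be the completed free Lie algebra over $\mathbb Q$ on $a,b$. Tensor products are over $\mathbb Q$, and completed where appropriate. For $\tau$ in the upper half-plane $\mathfrak H$, put $T=2\pi i\tau$, $q=e^T$ and $\partial=d/dT$.

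For even $k\ge0$, let $\varepsilon_k$ be the derivation of $\mathfrak f$ such that $\varepsilon_k(b)=\operatorname{ad}(b)^k a$, $\varepsilon_k([a,b])=0$, and $\varepsilon_k(a)$ has no linear term. Let $\mathfrak u$ be the completed Lie algebra they generate. Put $e_0=-\varepsilon_0$ and $G_0=-1$, and for even $k>0$ put
$$e_k=\frac{2\,\varepsilon_k}{(k-2)!},\qquad G_k=-\frac{B_k}{2k}+\sum_{n\ge1}\sum_{d\mid n}d^{k-1}q^n .$$

The iterated Eisenstein integrals $\mathcal G_w\in\mathbb Q[[q]][T]$ are indexed by words $w$ in $0,2,4,\dots$. They are defined by $\mathcal G_\emptyset=1$ and $\partial\mathcal G_{kw}=-G_k\mathcal G_w$, where $\mathcal G_{kw}$ has zero constant term. They are holomorphic on $\mathfrak H$. Put
$$g=\sum_w\mathcal G_w\,e_w,\qquad e_{k_1\cdots k_n}=e_{k_1}\cdots e_{k_n}.$$
This series is group-like, since $g\otimes g$ and the coproduct of $g$ satisfy the same differential equation with the same constant term. So $\log g\in\mathfrak u\otimes\mathcal O(\mathfrak H)$. Let $\mathcal E^{\rm geom}$ be the $\mathbb Q$-algebra generated by the coefficients of $(\log g)(b)$.

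Let $Z$ be a commutative $\mathbb Q$-algebra. Let $\Phi\in GRT_1(Z)$ be an element of Drinfeld's Grothendieck–Teichmüller group whose coefficients generate $Z$. The case treated in [LMS] is that of multiple zeta values modulo $\zeta(2)$, with $\Phi$ the reduction of the Drinfeld associator, which lies in $GRT_1(Z)$ by [Dr, §5]. Put
$$\theta=[a,b],\qquad \theta_1=-\frac{\operatorname{ad}b}{e^{\operatorname{ad}b}-1}(a),\qquad \theta_2=-\theta-\theta_1 .$$
These are the $t_{12},t_{01},t_{02}$ of [LMS]. Define an automorphism $\sigma$ of $\mathfrak f\otimes Z$ by
$$\sigma(\theta_1)=\Phi(\theta_1,\theta)\,\theta_1\,\Phi(\theta_1,\theta)^{-1},\qquad \sigma(e^b)=\Phi(\theta_2,\theta)\,e^b\,\Phi(\theta_1,\theta)^{-1}.$$

Put $R=\mathcal E^{\rm geom}\otimes Z$ and $h=g\circ\sigma$, an automorphism of $\mathfrak f\otimes R$. The three generating series of elliptic multizetas modulo $2\pi i$ are
$$\overline E(\tau)=h(a),\qquad \overline A{}'(\tau)=h(e^{\theta_1}),\qquad \overline B(\tau)=h(e^b).$$
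Let $\overline{\mathcal E},\overline{\mathcal A},\overline{\mathcal B}\subset R$ be the $\mathbb Q$-algebras generated by their coefficients.

### 1.2. The relations

A function of $r$ variables is *alternal* if, for $0<m<r$, its sum over all shuffles of the first $m$ variables with the last $r-m$ vanishes.

Let $\alpha$ be a Lie series with no linear term in $a$. By Lazard elimination it is a Lie series in the elements $c_k=\operatorname{ad}(a)^{k-1}b$. In its part of degree $r$ in $b$, replace $c_{k_1}\cdots c_{k_r}$ by $\prod_l(-u_l)^{k_l-1}$. Call the result $P_r$, and put
$$Q_r(u_1,\dots,u_r)=\frac{P_r(u_1,\dots,u_r)}{u_1\cdots u_r\,(u_1+\dots+u_r)}.$$
One says that $\alpha$ is *$\Delta$-bialternal*, or satisfies the *elliptic double shuffle relations*, if for every $r\geq 2$:

* **(DS1)** $Q_r$ is alternal;
* **(DS2)** $Q_r(v_r,v_{r-1}-v_r,\dots,v_1-v_2)$ is alternal in $v_1,\dots,v_r$ after adding a constant.

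Condition (DS1) always holds, because the coefficients of a Lie series satisfy the shuffle relations and the denominator is symmetric. The content is (DS2).

### 1.3. The theorem

**Theorem 1** ([LMS, Theorem 2.6, Corollary 2.10, Theorems 3.6 and 4.5]).

**(A)** *The algebra $\mathcal E^{\rm geom}$ is isomorphic to the graded dual $U(\mathfrak u)^\vee$. For every $\mathbb Q$-subalgebra $C\subset\mathbb C$, the multiplication map $\mathcal E^{\rm geom}\otimes C\to\mathcal O(\mathfrak H)$ is injective.*

**(B)** $\ \overline{\mathcal E}[2\pi i\tau]=\overline{\mathcal A}[2\pi i\tau]=\overline{\mathcal B}=\mathcal E^{\rm geom}\otimes Z$.

**(C)** *The series $\mathfrak e(\tau)=(\log h)(a)$ is $\Delta$-bialternal. Moreover $\overline E(\tau)=\exp(D)(a)$ for a degree-raising derivation $D$ such that $D([a,b])=0$ and $D(a)$ is $\Delta$-bialternal.*

The last assertion is the power series form of the statement that $\overline E(\tau)$ is "$\Delta^*$-bisymmetral" [LMS, Definition 4.1].

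### 1.4. Previous proofs, and what is new

Parts (B) and (C) are the main results. The only proofs of them that I know are those of [LMS]. They start from Enriquez's Lie algebra $\mathfrak{grt}_{ell}$ [En] and add the following.

* For (B): motivic multiple zeta values, Brown's theorem [Br1], and the Hain–Matsumoto theory of universal mixed elliptic motives [HM].
* For (C): Furusho's theorem $\mathfrak{grt}\subset\mathfrak{ds}$ [Fu]; Écalle's theorems on the mould *pal* and on brackets of bialternal moulds [Ec, S2]; and Schneps's theorem identifying Enriquez's section with Écalle's transport [S1].

Some of these ingredients have other proofs, for example [EF, Mar] for Furusho's theorem and [Ko] for properties of *pal*. The independence result behind (A) was generalized in [Mat].

We keep the starting point, recalled in §2, and use none of the results in the list. Part (B) becomes an induction on the degree. Part (C) follows at once from the next theorem, whose proof is a count of paths in a grid.

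**Theorem 2.** *Let $(\psi,D)\in\mathfrak{grt}_{ell}$, and suppose that $D(a)$ has no linear term in $a$. Then $D(a)$ is $\Delta$-bialternal and has only terms of odd degree. If $\psi=0$, no constants are needed in* (DS2).

This gives the inclusion $\mathfrak{grt}_{ell}\subset\mathfrak{ds}_{ell}$ (Corollary 5), the elliptic analogue of Furusho's theorem. It is conjectured in [S1, §1.1] and [LMS, §1.3], and to my knowledge it is new. It was known on the subalgebra generated by Enriquez's section and the Eisenstein derivations.

For completeness, §6 gives a shortened version of the known proof of (A).

## 2. The quoted input

Throughout, $\{i,j,k\}=\{1,2,3\}$ when these letters index strands. The three-strand torus braid Lie algebra $\mathfrak t$ has generators $a_i,b_i$ of degree one, and relations
$$
\begin{gathered}
\textstyle\sum_i a_i=\sum_i b_i=0,\qquad [a_i,a_j]=[b_i,b_j]=0,\\
[b_i,a_j]=[b_j,a_i]=:t_{ij},\qquad [a_k,t_{ij}]=[b_k,t_{ij}]=0 .
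\end{gathered}\tag{1}
$$
They imply $[a_i,b_i]=t_{ij}+t_{ik}$. Forgetting the third strand is the morphism
$$\mathfrak t\to\mathfrak f,\qquad (a_1,a_2,a_3)\mapsto(a,-a,0),\quad (b_1,b_2,b_3)\mapsto(b,-b,0).\tag{2}$$
It sends $t_{12}$ to $[a,b]$ and kills $t_{13}$ and $t_{23}$.

The group $GRT_1$ is prounipotent. Its Lie algebra $\mathfrak{grt}$ is graded, and consists of Lie series in two variables without linear terms [Dr, §5]. Let $\phi\in\mathfrak{grt}\otimes Z$ be the logarithm of $\Phi$ in this group. The coefficients of $\Phi$ are rational polynomials in those of $\phi$, so the latter also generate $Z$.

Enriquez's $\mathfrak{grt}_{ell}$ is the space of pairs $(\psi,D)\in\mathfrak{grt}\times\operatorname{Der}\mathfrak f$ for which the formulas
$$
\begin{gathered}
\Psi(c_i)=(Dc)(a_i,b_i)+[c_i,\psi_i]\qquad(c=a,b),\\
\psi_1=\psi(t_{12},t_{23}),\qquad\psi_2=\psi(t_{12},t_{13}),\qquad\psi_3=0
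\end{gathered}\tag{3}
$$
define a derivation $\Psi$ of the completion of $\mathfrak t$ with $\Psi(t_{12})=0$. Applying (2) to this last equation gives $D([a,b])=0$.

We use three facts from [En, §4] (arXiv numbering; see also [S1, §§1.1–1.2]).

* **(E1)** $\mathfrak{grt}_{ell}$ is a completed graded Lie algebra, and its projections to $\mathfrak{grt}$ and $\operatorname{Der}\mathfrak f$ are Lie morphisms.
* **(E2)** $(0,\varepsilon_k)\in\mathfrak{grt}_{ell}$ for every even $k\ge0$. This goes back to [CEE].
* **(E3)** $(\phi,\log\sigma)\in\mathfrak{grt}_{ell}\otimes Z$. Indeed, the formulas defining $\sigma$ are those defining Enriquez's section $GRT_1\to GRT_{ell}$ at $\Phi$ [En, Lemma-Definition 4.6].

All three are also quoted in [LMS]. They say that our derivations lift from two strands to three, and assert nothing about double shuffle relations or algebras of coefficients.

## 3. Lattice paths: proof of Theorem 2

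### 3.1. A representation of $\mathfrak t$

The construction is modelled on the $3\times3$ matrices used in genus zero by Enriquez and Furusho, following Deligne and Terasoma [EF, §5]. Dividing by differences of eigenvalues is the usual Calogero–Moser device.

Fix $m,n\ge1$ and work over the field $\mathbb Q(x_0,\dots,x_m,y_0,\dots,y_n)$. Take a vector space with basis
$$H_{\mu,\nu},\quad V_{\mu,\nu},\quad F_{\mu,\nu}\qquad(0\le\mu\le m,\ 0\le\nu\le n).$$
Think of these as the horizontal edge, the vertical edge and the face of a square grid that end at the point $(\mu,\nu)$. Symbols with an index out of range are zero.

Matrices act on the right: $sX=\sum_{s'}X(s,s')\,s'$. The following table defines diagonal matrices $a_i$, by their eigenvalues $a_i(s)$, and integer matrices $t_{ij}=t_{ji}$.

| $s$ | $a_1(s)$ | $a_2(s)$ | $a_3(s)$ | $s\,t_{12}$ | $s\,t_{13}$ | $s\,t_{23}$ |
|---|---|---|---|---|---|---|
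| $H_{\mu,\nu}$ | $x_\mu$ | $-x_\mu$ | $0$ | $H_{\mu+1,\nu}+V_{\mu,\nu+1}$ | $0$ | $-F_{\mu,\nu+1}$ |
| $V_{\mu,\nu}$ | $y_\nu$ | $-y_\nu$ | $0$ | $H_{\mu+1,\nu}+V_{\mu,\nu+1}$ | $F_{\mu+1,\nu}$ | $0$ |
| $F_{\mu,\nu}$ | $x_\mu$ | $-y_\nu$ | $y_\nu-x_\mu$ | $0$ | $F_{\mu+1,\nu}$ | $F_{\mu,\nu+1}$ |

The table shows two things.

**(i)** If $t_{ij}(s,s')\ne0$, then $a_k(s)=a_k(s')$ and $a_i(s)\neq a_i(s')$.

**(ii)** $[t_{12},t_{13}]=[t_{13},t_{23}]=[t_{23},t_{12}]$. Indeed, each of these sends $H_{\mu,\nu}$ and $V_{\mu,\nu}$ to $F_{\mu+1,\nu+1}$, and kills $F_{\mu,\nu}$. Hence $[t_{ik}+t_{jk},t_{ij}]=0$.

Define $\rho_{ij}$ by dividing each nonzero entry $t_{ij}(s,s')$ by $a_i(s)-a_i(s')$, and put
$$b_i=\rho_{ij}+\rho_{ik}.$$

**Lemma 3.** *These matrices satisfy the relations* (1).

*Proof.* The $a_i$ commute and sum to zero. By (i),
$$\rho_{ji}=-\rho_{ij},\qquad [a_i,\rho_{ij}]=t_{ij},\qquad [a_k,\rho_{ij}]=0.$$
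Hence $\sum b_i=0$ and $[b_i,a_j]=t_{ij}$. Also $[a_k,t_{ij}]=0$ by (i). Two relations remain.

Let $\mathcal M_k$ be the space of matrices whose $(s,s')$ entry vanishes whenever $a_k(s)=a_k(s')$. The map $\operatorname{ad}a_k$ is injective on $\mathcal M_k$. This space contains $\rho_{ki}$ and $\rho_{kj}$, and is stable under brackets with matrices that commute with $a_k$. Thus $[b_k,t_{ij}]\in\mathcal M_k$. By (ii),
$$[a_k,[b_k,t_{ij}]]=[t_{ik}+t_{jk},t_{ij}]=0,$$
so $[b_k,t_{ij}]=0$.

Finally, let $X=[b_1,b_2]=[b_2,b_3]=[b_3,b_1]$. It commutes with every $a_k$, because
$$[a_k,[b_i,b_j]]=-[t_{ik},b_j]-[b_i,t_{jk}]=0.$$
So $X(s,s')=0$ unless $s$ and $s'$ have the same eigenvalues. But
$$X=[b_1,\rho_{23}]+[\rho_{12},\rho_{13}]\in\mathcal M_1+\mathcal M_2,$$
so those entries vanish too. ∎

### 3.2. Reformulating (DS2)

We may assume that $(\psi,D)$ is homogeneous. Put $\alpha=D(a)$. Applying (2) to $\sum_i\Psi(a_i)=0$ gives $\alpha(a,b)+\alpha(-a,-b)=0$. So $\alpha$ is zero or has odd degree.

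Fix $r\ge2$. As in [Br2], encode the part of $\alpha$ of degree $r$ in $b$ as a polynomial $f(z_0,\dots,z_r)$, by
$$a^{k_0}ba^{k_1}\cdots ba^{k_r}\mapsto z_0^{k_0}z_1^{k_1}\cdots z_r^{k_r}.$$
Since $\operatorname{ad}(a)^{k-1}b\mapsto(z_0-z_1)^{k-1}$, we have $f=P_r(z_1-z_0,\dots,z_r-z_{r-1})$. Put
$$M(z_0,\dots,z_r)=\frac{f(z_0,\dots,z_r)}{(z_0-z_1)\cdots(z_{r-1}-z_r)\,(z_0-z_r)}.$$
This function is homogeneous of degree $\deg\alpha-2r-1$, so it is **even**.

The function in (DS2) is $(-1)^{r+1}M(0,v_r,\dots,v_1)$, and reversing the variables preserves alternality. It therefore suffices to find a constant $\kappa$ such that $M-\kappa$ is alternal in its last $r$ variables.

### 3.3. One matrix entry

Write $r=m+n$ with $m,n\ge1$, and use the representation of §3.1. Let $\mathrm{Sh}$ be the set of shuffles of $(x_1,\dots,x_m)$ with $(y_1,\dots,y_n)$. Split it as $\mathrm{Sh}_x\sqcup\mathrm{Sh}_y$ according to whether the last letter is $x_m$ or $y_n$.

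Write $\langle X\rangle=X(H_{0,0},F_{m,n})$. Then $\langle[a_i,X]\rangle=d_i\langle X\rangle$ for $i=1,2$, where
$$d_1=x_0-x_m,\qquad d_2=y_n-x_0 .$$

Expand $\langle\alpha(a_i,b_i)\rangle$ as a sum over paths from $H_{0,0}$ to $F_{m,n}$ along nonzero entries of $t_{ij}+t_{ik}$. Each step raises either $\mu$ or $\nu$ by one, so each path has exactly $r$ steps. By the definitions of $b_i$ and $M$, a path along which $a_i$ has eigenvalues $z_0,\dots,z_r$ contributes
$$\pm\, d_i\,M(z_0,\dots,z_r),$$
where the sign is the product of the entries of $t_{ij}+t_{ik}$ along the path.

*The case $i=1$.* A step that raises the first index to $\mu$ arrives at the eigenvalue $x_\mu$. A step that raises the second index to $\nu$ arrives at $y_\nu$. So the eigenvalues along a path are $(x_0,w)$ with $w\in\mathrm{Sh}$.

A path can enter the faces only from a vertical edge. From that step on it stays in the faces and raises only $\mu$. It must therefore enter the faces immediately after the letter $y_n$. Hence each $w\in\mathrm{Sh}_x$ comes from exactly one path, and no $w\in\mathrm{Sh}_y$ occurs. All signs are $+$, so
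$$\langle\alpha(a_1,b_1)\rangle=d_1\sum_{w\in\mathrm{Sh}_x}M(x_0,w).\tag{4}$$

*The case $i=2$.* The eigenvalues are now $(-x_0,-w)$ with $w\in\mathrm{Sh}$. A path can enter the faces only from a horizontal edge, with sign $-1$. From that step on it stays in the faces and raises only $\nu$. It must therefore enter immediately after the letter $x_m$, and the paths correspond bijectively to $\mathrm{Sh}_y$. Since $M$ is even,
$$\langle\alpha(a_2,b_2)\rangle=-d_2\sum_{w\in\mathrm{Sh}_y}M(x_0,w).\tag{5}$$

Now apply $\Psi$ to $[a_1,a_2]=0$. By (3),
$$\big[a_2,\ \alpha(a_1,b_1)+[a_1,\psi_1]\big]=\big[a_1,\ \alpha(a_2,b_2)+[a_2,\psi_2]\big].$$
Take the entry $\langle\,\cdot\,\rangle$, substitute (4) and (5), and divide by $d_1d_2\neq0$. The result is
$$\sum_{w\in\mathrm{Sh}}M(x_0,w)=\langle\psi_2-\psi_1\rangle=:\kappa_{m,n}.\tag{6}$$
The $t_{ij}$ are integer matrices, so $\kappa_{m,n}$ is a rational number.

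Sum (6) over all permutations of $x_1,\dots,x_m$ and all permutations of $y_1,\dots,y_n$. This shows that $m!\,n!\,\kappa_{m,n}$ is the sum of $M$ over all $r!$ orderings of its last $r$ variables. That sum does not depend on the splitting $r=m+n$. Call it $r!\,\kappa$.

Then $\kappa_{m,n}=\binom rm\kappa=|\mathrm{Sh}|\,\kappa$, so (6) says that $M-\kappa$ is alternal in its last $r$ variables. If $\psi=0$, then $\kappa=0$. This proves Theorem 2. ∎

## 4. A pair $(\psi,D)$ is determined by one value of $D$

The next lemma is known. Its second part is deduced in [S1, §1.2] from work of Tsunogai. We give a direct proof, using the fact that the centralizer of a generator of a free Lie algebra is the line it spans.

**Lemma 4.** *Let $(\psi,D)\in\mathfrak{grt}_{ell}$.*

1. *If $D(a)=0$, then $D(b)\in\mathbb Qa$. If $D(b)=0$, then $D(a)\in\mathbb Qb$.*
2. *If $D(a)=0$, then $\psi=0$.*

*Proof.* The first part follows from $[Da,b]+[a,Db]=0$.

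For the second, let $\mathfrak n_k\subset\mathfrak t$ be the subalgebra generated by $a_k,b_k,t_{jk}$. It also contains $t_{ik}=[a_k,b_k]-t_{jk}$. We first recall why it is an ideal, free on these three generators. By symmetry take $k=3$. On $(a_3,b_3,t_{23})$,
$$\operatorname{ad}a_1\text{ takes the values }(0,-t_{13},0),\qquad \operatorname{ad}b_1\text{ takes the values }(t_{13},0,0).$$
Since $a_1,b_1,a_3,b_3$ generate $\mathfrak t$, the subalgebra $\mathfrak n_3$ is an ideal.

The same values define derivations $a_1,b_1$ of the free Lie algebra $L$ on three symbols $a_3,b_3,t_{23}$, where $t_{13}:=[a_3,b_3]-t_{23}$. In $L\rtimes\operatorname{Der}L$ put
$$a_2=-a_1-a_3,\qquad b_2=-b_1-b_3,\qquad t_{12}=[a_1,b_1]-t_{13}.$$
For $c=a,b$ one finds $[c_1,t_{13}]=[t_{13},c_3]=[[a_1,b_1],c_3]$. This gives $[c_2,t_{13}]=[c_3,t_{12}]=0$, and the other relations (1) are immediate. So $\mathfrak n_3$ maps onto $L$, generator to generator, and is therefore free.

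Now suppose $D(a)=0$. We may take $\psi$ homogeneous. As it has no linear term, $\psi_1=\psi(t_{12},t_{23})$ lies in both ideals $\mathfrak n_1$ and $\mathfrak n_3$. Applying $\Psi$ to $[a_3,a_1]=0$ gives $[a_3,[a_1,\psi_1]]=0$. Freeness of $\mathfrak n_3$ gives $[a_1,\psi_1]=0$, and then freeness of $\mathfrak n_1$ gives $\psi_1=0$. Finally, $t_{23}$ and $t_{12}=[a_2,b_2]-t_{23}$ freely generate a subalgebra of $\mathfrak n_2$. Hence $\psi=0$. ∎

Schneps [S1] normalizes $\mathfrak{grt}_{ell}$ by requiring that $D(a)$ and $D(b)$ have no linear term in $a$. Her $\mathfrak{ds}_{ell}$ consists of the $\Delta$-bialternal Lie series with $P_1$ even. Its bracket is transported from derivations by $D\mapsto D(a)$. Theorem 2 and Lemma 4 therefore give:

**Corollary 5.** *With this normalization, $(\psi,D)\mapsto D(a)$ is an injective Lie morphism $\mathfrak{grt}_{ell}\to\mathfrak{ds}_{ell}$.*

## 5. Proof of Theorem 1 (B) and (C)

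By Lemma 4 we may regard $\mathfrak{grt}_{ell}$ as a Lie algebra of derivations of $\mathfrak f$, equipped with a Lie morphism $\mathrm{pr}:D\mapsto\psi$ to $\mathfrak{grt}$. Let $\mathfrak g_n$ be its part that raises degrees by $n$, and put
$$\mathfrak g^+=\prod_{n\ge1}\mathfrak g_n,\qquad \mathfrak g=\mathbb Qe_0\oplus\mathfrak g^+ .$$
Since $e_0(a)=0$ and $e_0(b)=-a$, the Lie algebra $\mathfrak g$ acts nilpotently on each truncation of $\mathfrak f$. By the Campbell–Hausdorff formula, $\exp(\mathfrak g\otimes R)$ is a group. Its subgroup acting trivially in degree one is $\exp(\mathfrak g^+\otimes R)$.

By (E2) and (E3), the group $\exp(\mathfrak g\otimes R)$ contains $g$ and $\sigma$, and hence $h$. In degree one, $h$ acts as $e^{Te_0}$.

**Proof of (C).** Both $\log h$ and $D=\log(h\,e^{-Te_0})$ lie in $\mathfrak g\otimes R$. By Theorem 2 and linearity, their values on $a$ are $\Delta$-bialternal. The derivation $D$ raises degrees and kills $[a,b]$. Since $e_0(a)=0$, we have $\exp(D)(a)=h(a)=\overline E(\tau)$. ∎

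**Proof of (B).** Let $\xi$ be one of $a,\theta_1,b$. Its linear part $\xi_1$ is $a$, $-a$ or $b$ respectively. Let $S\subset R$ be the subalgebra generated by $T$ and the coefficients of $h(\xi)$.

A series and its exponential generate the same algebra of coefficients, and $h(b)=b-Ta+\cdots$. So in the three cases $S$ equals $\overline{\mathcal E}[T]$, $\overline{\mathcal A}[T]$ and $\overline{\mathcal B}$. We must show that $S=R$.

Write $e^{-Te_0}h=\exp(D)$, where $D=\sum_{n\ge1}D_n$ and $D_n\in\mathfrak g_n\otimes R$. The series $\exp(D)(\xi)=e^{-Te_0}(h(\xi))$ has coefficients in $S$. Its part of degree $n+1$ is
$$D_n(\xi_1)+(\text{terms involving only }\xi\text{ and }D_1,\dots,D_{n-1}).$$
By Lemma 4, evaluation at $\xi_1$ is injective on $\mathfrak g_n$, so it has a $\mathbb Q$-linear left inverse. By induction, $D_n\in\mathfrak g_n\otimes S$ for all $n$.

The derivations $e_0$ and $\log g$ lie in the ideal $\ker(\mathrm{pr})$. The Campbell–Hausdorff formula for $\exp(D)=e^{-Te_0}g\,\sigma$ therefore gives
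$$\mathrm{pr}(D)=\mathrm{pr}(\log\sigma)=\phi .$$
So the coefficients of $\phi$ lie in $S$, that is, $Z\subset S$.

It follows that $\sigma$ has coefficients in $S$. Hence so do $g=e^{Te_0}\exp(D)\,\sigma^{-1}$ and $\log g$. Thus $\mathcal E^{\rm geom}\subset S$, and $S=R$. ∎

## 6. Proof of Theorem 1 (A)

The use of large primes below comes from [LMS], and the minimal-relation argument from [DDMS].

Let $K=\bigcup_{N\ge1}\mathbb Z[1/N]((q))$. It is a field containing every $G_k$. It is stable under $\partial=q\,d/dq$, and its constants are $\mathbb Q$.

**Step 1.** *If a finite sum $\sum_k\lambda_kG_k$ with $\lambda_k\in\mathbb Q$ equals $\partial f$ for some $f\in K$, then all $\lambda_k$ vanish.*

For every large prime $p$, the coefficients of $f$ are $p$-integral. Comparing coefficients of $q^{p^n}$ gives
$$\sum_{k>0}\lambda_k\big(1+p^{k-1}+\dots+p^{n(k-1)}\big)\in p^n\mathbb Z_p .$$
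Letting $n\to\infty$ gives $\sum_{k>0}\lambda_k/(1-p^{k-1})=0$. This holds for infinitely many $p$, so the rational function $\sum_{k>0}\lambda_k/(1-X^{k-1})$ is zero. The functions $1/(1-X^{k-1})$ vanish to distinct orders at infinity, so $\lambda_k=0$ for $k>0$. Finally $\lambda_0=0$, because $\partial f$ has no constant term.

**Step 2.** *The $\mathcal G_w$ are linearly independent over $K$.*

Well-order the words by length, then lexicographically. Suppose there is a nontrivial finite relation $\sum f_w\mathcal G_w=0$. Choose one whose largest word $w_0$ is minimal, and normalize it by $f_{w_0}=1$. Clearly $w_0\ne\emptyset$. Differentiating gives
$$\sum_w\Big(\partial f_w-\sum_kf_{kw}G_k\Big)\mathcal G_w=0 .$$
This relation involves only words smaller than $w_0$, so all its coefficients vanish. In particular $f_w\in\mathbb Q$ whenever $w$ has the same length as $w_0$. Write $w_0=k_0w_1$. Then $\partial f_{w_1}=\sum_kf_{kw_1}G_k$, with rational coefficients and $f_{k_0w_1}=1$. This contradicts Step 1.

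**Step 3.** The series $\mathcal G_w$ have rational coefficients and are independent over $\mathbb Q$, so they are independent over $\mathbb C$. They remain independent as functions on $\mathfrak H$, because $\tau\mapsto\tau+1$ fixes $q$ and shifts $T$.

Give $a$ weight $2$ and $b$ weight $1$. Then $e_k$ has weight $k+1$, and $U(\mathfrak u)$ has finite-dimensional graded pieces. Since $g$ is group-like, the map
$$U(\mathfrak u)^\vee\to\mathcal O(\mathfrak H),\qquad \lambda\mapsto\lambda(g)=\sum_w\lambda(e_w)\,\mathcal G_w$$
is an algebra morphism. The $e_w$ span $U(\mathfrak u)$ and the $\mathcal G_w$ are independent over $\mathbb C$. So this map is injective, and so is its $\mathbb C$-linear extension.

Its image is the algebra generated by the coordinates of $g$, or equivalently of $\log g$. Evaluation at $b$ is injective on $\mathfrak u$ by Lemma 4, so this image is $\mathcal E^{\rm geom}$. Both assertions of (A) follow. ∎
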